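# The crossover of the Parisi overlap from critical to droplet behavior in the Migdal-Kadanoff spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bokil, Drossel and Moore argued, from numerical data for sizes $L\le16$, that the nearly stationary Parisi overlap density $P(0,L)$ of the Migdal-Kadanoff spin glass marks a crossover between critical and droplet behavior. We prove that this crossover occurs for Gaussian bonds in every dimension $d\ge3$, with bounds that are uniform in size and in temperature up to and including $T_c$. Up to constant factors, $P(0,L)$ is the probability of a domain wall divided by the root mean square overlap. It rises between two positive powers of $L$ until $L$ reaches the correlation length $\xi$, attains a height of order $1/q_{EA}$, and then falls as $(\xi/L)^{\theta+o(1)}/q_{EA}$. Beyond $\xi$ we obtain the exact leading form of $P(q,L)$ on a macroscopic interval of overlaps, with a power-law error bound. Its shape is an explicit function that does not depend on temperature.

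## I. Introduction

The weight of the Parisi overlap distribution near $q=0$ is the most common test of the nature of the spin glass phase. It stays finite under replica symmetry breaking (RSB), whereas in the droplet picture [1] it decays as $L^{-\theta}$. Monte Carlo simulations in four dimensions found it almost independent of $L$ [2]. Moore, Bokil and Drossel [3] and Bokil, Drossel and Moore [4] found the same behavior in the Migdal-Kadanoff approximation (MKA), in three and four dimensions. They attributed it to a competition between growth at the critical point and decay at low temperature. Whether this also explains the data on hypercubic lattices has been disputed [5].

Even within the MKA, the explanation has rested on numerical data and scaling arguments. Gardner [6] obtained a trivial overlap distribution in an expansion about infinite dimension. Collet and Eckmann [7] proved spin glass order on hierarchical lattices with a very large number of branches. Pei [8] recently proved low-temperature order for four or more branches, and reached temperatures close to the numerical $T_c$ by a computer-assisted argument. These proofs bound the order parameter, or the second moment of the overlap, from below. They do not determine $P(0,L)$, and they do not reach the critical point.

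In this paper we determine $P(0,L)$ up to constant factors through the whole crossover. We also show that beyond the correlation length the center of $P(q,L)$ is the distribution of the position of one domain wall, which we compute exactly. We work with the probability of each single value of $q$, without smoothing, and no computer estimates enter. We do not need to assume that critical exponents exist, because the results are relations between finite-size quantities, in the spirit of Kesten's scaling relations for percolation [9].

Section II gives the definitions and states the results. Section III prepares the estimates we need on the flow of the couplings. Section IV treats the order parameter, and Section V the overlap distribution for $L\lesssim\xi$. Section VI describes domain walls, and Section VII uses them to treat $L\gg\xi$. Section VIII discusses the consequences and what remains open.

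## II. Definitions and Scaling Laws

Let $d\ge3$ and $n=2^{d-1}$. A *block* of level 0 is a bond. A block of level $k+1$ consists of $n$ parallel *branches* between two end sites $a,b$. Each branch consists of two blocks of level $k$ joined at a middle site. A block of level $k$ has $N_k=(2n)^k$ bonds. The system is a block of level $I\ge1$, of size $L=2^I$, with free end spins and Hamiltonian
$$H=-\sum_{\langle ij\rangle}J_{ij}S_iS_j .$$
The $J_{ij}$ are independent standard Gaussians. Thermal and disorder averages are written $\langle\cdot\rangle$ and $[\cdot]$, and Prob refers to both together.

For two replicas put $\tau_i=S_i^{(1)}S_i^{(2)}$. As in [3,4,6], the overlap of a block is
$$Q=\sum_{\langle ij\rangle}\frac{\tau_i+\tau_j}{2},\qquad q=Q/N_k .$$
For $k\ge1$ all coordination numbers are even, so $Q$ is an even integer. The overlap density and the root mean square overlap are
$$P(q,L)=\frac{N_I}{2}\,{\rm Prob}(Q=N_Iq),\quad q\in\frac2{N_I}\mathbb Z,\qquad\qquad q_L=[\langle q^2\rangle]^{1/2}.$$

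Tracing out the interior of a block leaves a weight proportional to $e^{KS_aS_b}$. We write $K_k$ for this coupling at level $k$. We call a block a *wall block* if $\tau_a=-\tau_b$, so that a domain wall between the replicas crosses it. With free ends this has probability
$$w_k=\tfrac12[{\rm sech}^2K_k],\qquad w(L)=w_I .$$

Fix any $T_0>0$. Constants $c,C>0$ depend only on $d$, $T_0$ and any further parameters indicated, and never on $T$ or $L$. We write $f\asymp g$ for $cg\le f\le Cg$.

Section III shows that the temperatures at which $w_k\to0$ form an interval $(0,T_c)$ with $0<T_c<\infty$. It also defines the stiffness exponent $\theta>0$ and the correlation length $\xi(T)=2^\kappa$, which is finite below $T_c$ and infinite at $T_c$. For $T_0\le T\le T_c$ and every $\epsilon>0$, they satisfy $\xi\ge c(T_c-T)^{-1/d}$ and
$$w(L)\asymp1\quad(L\le\xi),\qquad c_\epsilon(\xi/L)^{\theta+\epsilon}\le w(L)\le C_\epsilon(\xi/L)^{\theta-\epsilon}\quad(L\ge\xi).\tag{1}$$

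**Theorem 1.** *For all $T_0\le T\le T_c$ and all $L\ge2$,*
$$P(0,L)\asymp \frac{w(L)}{q_L}.\tag{2}$$
*Put $\alpha'=\log_2\frac{2n}{n+1}$. There is an $\alpha>0$ such that, for $2\le L\le L'\le\xi$,*
$$c\,(L'/L)^{\alpha}\le \frac{P(0,L')}{P(0,L)}\le C\,(L'/L)^{\alpha'}.\tag{3}$$
*For $T<T_c$ the limit $q_{EA}=\lim_Lq_L$ exists, and $c\,\xi^{-\alpha'}\le q_{EA}\le C\xi^{-\alpha}$. For $L\ge\xi$ we have $q_L\asymp q_{EA}$, and hence $P(0,L)\asymp w(L)/q_{EA}$.*

To state the second result, let $\rho$ be the probability density on $[-1,1]$ with Fourier transform
$$\hat\rho(u)=\prod_{j\ge1}\Big(\cos\frac{u}{(2n)^j}\Big)^{n^j}.\tag{4}$$
Keeping one factor whose argument lies between $1/2n$ and 1 gives $|\hat\rho(u)|\le Ce^{-c|u|^{1/2}}$, so $\rho$ is smooth. Since $n$ is even, $\hat\rho\ge0$, and therefore $\rho(0)>0$.

**Theorem 2.** *There is a $\gamma>0$ with the following property. For $\eta>0$, $T_0\le T<T_c$, $L\ge\max(\xi,2)$ and $|q|<(1-2/n-\eta)\,q_{EA}$,*
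$$P(q,L)=\frac{w(L)}{q_{EA}}\left\{\rho\Big(\frac q{q_{EA}}\Big)+O_\eta\big((\xi/L)^\gamma\big)\right\}.\tag{5}$$
*Moreover $[\langle(|q|-q_{EA})^2\rangle]\le Cq_{EA}^2(\xi/L)^\gamma$.*

In four dimensions, (5) covers every closed subinterval of $|q|<\frac34q_{EA}$.

## III. The Migdal-Kadanoff flow

Write $x\star y={\rm artanh}(\tanh x\tanh y)$. Then $K_0=J/T$, and the exact recursion [10] is
$$K_{k+1}=\sum_{r=1}^nZ_r,\qquad Z_r=K_k^{(r,1)}\star K_k^{(r,2)},$$
with independent inputs. The zero-temperature recursion uses $x\star_0y={\rm sgn}(xy)\min(|x|,|y|)$ instead.

Both operations are 1-Lipschitz in each argument. They differ by at most $\frac12\ln2$, and $|x\star y|\le|x\star_0y|$. In particular, $j$ steps of the two recursions from the same inputs differ by at most a constant $C_j$.

### A. Monotonicity

Call a variable *unimodal* if its law is a mixture of centered uniform laws, possibly with an atom at 0. Write $X\preceq Y$ if $|X|$ is stochastically smaller than $|Y|$. We use the following classical fact [11], which is immediate for uniform $Y$.

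**(A)** If $Y$ is unimodal and $F$ is even and nondecreasing in $|x|$, then $z\mapsto[F(z+Y)]$ is even and nondecreasing in $|z|$.

It follows that sums of independent unimodal variables are unimodal, and are monotone for $\preceq$ in each summand.

Both recursions preserve unimodality and the order $\preceq$. This was shown by Pei [8], and we include a short argument. Let $f$ be the nonincreasing density of $|X|$, and let $X'$ be an independent copy of $X$. Then $F(u)=f({\rm artanh}\,e^{-u})$ is nondecreasing. A change of variables shows that the density of $|X\star X'|$ at ${\rm artanh}\,e^{-u}$ is
$$\int_0^uF(v)F(u-v)\coth v\,dv,$$
which is nondecreasing in $u$. For $\star_0$ the density at $x$ is $2f(x){\rm Prob}(|X|>x)$. An atom at 0 produces only an atom at 0. Finally, $|x\star y|$ and $|x\star_0y|$ increase with $|x|$ and $|y|$, which gives the monotonicity.

### B. Growth of the couplings

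Let $U_j$ be the result of $j$ zero-temperature steps from the uniform law on $[-1,1]$. Let $1/(2u_j)$ be its density at 0. Then $U_j$ dominates the uniform law on $[-u_j,u_j]$, so $u_{i+j}\ge u_iu_j$. Also $u_j\le n^j$. We may therefore define $\theta$ by
$$2^\theta=\lim_ju_j^{1/j}=\sup_ju_j^{1/j}.$$
For $n=4$, $U_1$ is a sum of eight uniform variables on $[-\frac12,\frac12]$, and $u_1=315/302$, a constant that also appears in [8]. Adding branches can only increase $u_1$, by (A). Thus $\theta>0$.

We claim that there is a $\Lambda>1$, depending only on $d$, such that
$${\rm Prob}(|K_k|>\Lambda-1)\ge1.4/n\quad\Longrightarrow\quad w_{k+i}\le C_\epsilon2^{-(\theta-\epsilon)i}\ \text{ for all }i\ge0.\tag{6}$$

Let $\mathcal U(x,\delta)$ equal 0 with probability $\delta$, and be uniform on $[-x,x]$ otherwise. Run $j+1$ steps from this law. Call a branch of the last step *clean* if none of its inputs came from the atom. The zero-temperature coupling of a clean branch has density at most $1/(u_jx)$. Hence the output satisfies
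$${\rm Prob}(|K|\le y)\le\big(2(2n)^j\delta\big)^n+\frac{2(y+C_j)}{u_jx}.$$
It therefore dominates $\mathcal U\big(vx,\,C_j'(\delta^2+1/x)\big)$ with $v=u_j/4$, provided that the second argument is at most $\frac12$.

Take $j$ so large that $v>1$, and put $\delta_j=1/(2vC'_j)$ and $x_j=2vC'_j/\delta_j$, with $C_j'\ge1$. By induction on $r$,
$$K_k\succeq\mathcal U(x_j,\delta_j)\quad\Longrightarrow\quad K_{k+r(j+1)}\succeq\mathcal U(x_jv^r,\delta_jv^{-r}).$$
Then $w_{k+r(j+1)}\le C_jv^{-r}$. The intermediate levels are covered by
$$2w_{k+1}\le[{\rm sech}^2Z]=1-(1-2w_k)^2\le4w_k,\tag{7}$$
which follows from (A). If the starting condition holds for one $j$, it holds for any other admissible $j$ after a fixed number of steps. Since $(u_j/4)^{1/(j+1)}\to2^\theta$, it remains only to reach the starting condition for one $j$.

The hypothesis of (6) gives $K_k\succeq\mathcal U(\Lambda-1,1-p_0)$ with $p_0=1.4/n$. At zero temperature, the probability $p$ of a nonzero coupling evolves by $p\mapsto1-(1-p^2)^n$. This map increases $p$ wherever the concave function $n\ln(1+p)+(n-1)\ln(1-p)$ is negative. That function vanishes at 0, and at $p_0\le0.35$ it is at most
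$$-np_0^2+p_0+\frac{p_0^2}{2(1-p_0)}<0 .$$
So $p\to1$. By scale invariance of $\star_0$, there are $r$ and $\epsilon_0>0$, independent of $\Lambda$, with
$${\rm Prob}\big(|K_{k+r}|\le\epsilon_0(\Lambda-1)-C_r\big)\le\delta_j .$$
For large $\Lambda$ this gives $K_{k+r}\succeq\mathcal U(x_j,\delta_j)$, and (6) follows.

### C. The correlation length

Let $\kappa$ be the first level at which ${\rm Prob}(|K_\kappa|>\Lambda)\ge1.5/n$, and put $\xi=2^\kappa$. By (6), $\kappa<\infty$ exactly when $w_k\to0$. The set of such temperatures contains all small $T$ and is an interval, by monotonicity. It is open, because $w_k\to0$ makes the defining inequality strict at some level.

Put $\chi_k=[\tanh^2K_k]=1-2w_k$. The elementary inequality
$$\tfrac12\{\tanh^2(x+y)+\tanh^2(x-y)\}\le\tanh^2x+\tanh^2y$$
gives $\chi_{k+1}\le n\chi_k^2$. So the couplings flow to zero once $\chi_k<1/n$. The interval is therefore $(0,T_c)$ with $T_c<\infty$, and, using continuity at $T_c$,
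$$\chi_k\ge1/n\qquad\text{for all $k$ and all }T\le T_c .\tag{8}$$

At $T_c$ the hypothesis of (6) fails at every level. Hence, for $T<T_c$, the couplings $K_\kappa(T)$ and $K_\kappa(T_c)$ built from the same bonds differ by more than 1 with probability at least $0.1/n$. The mean of their absolute difference is at most $C(2n)^\kappa(T_c-T)$. Thus $\xi^d\ge c/(T_c-T)$. From now on $T_0\le T\le T_c$.

We next bound the couplings below the correlation length. If $X,X'$ are independent and uniform on $[0,x]$ and $[0,x']$ with $x\le x'$, then
$$[\min(X,X')^2]=\frac{x^2}3-\frac{x^3}{6x'}\le\frac{[X^2]+[X'^2]}4 .$$
For $k<\kappa$, the variable $(|K_k|-\Lambda)_+$ is a mixture of such laws, of total weight below $1.5/n$, and an atom at 0. Applying the inequality to this mixture gives
$$\|K_{k+1}\|_2\le\sqrt n\,\Lambda+\sqrt{3/4}\;\|K_k\|_2 .$$
Also $|x\star y|^2\le|xy|$, so $\|K_{k+1}\|_{2p}\le n\|K_k\|_p$. For each fixed $i_0$ and $p$ we conclude that
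$$\|K_k\|_p\le C_{p,i_0}\quad\text{and}\quad w_k\ge c_{i_0}\qquad(k\le\kappa+i_0).\tag{9}$$

It remains to prove the lower bound in (1). Write $K_\kappa=VU$ in law, with $U$ uniform on $[-1,1]$ and $V\ge0$ independent of $U$. By (9), with probability at least $\frac12$, all $(2n)^i$ inputs to $K_{\kappa+i}$ have $V\le R:=C_p(2n)^{i/p}$. Replace $V$ by $\max(V,R)$ and $\star$ by $\star_0$. Monotonicity gives
$${\rm Prob}(|K_{\kappa+i}|\le1)\ge\tfrac12\,{\rm Prob}(R|U_i|\le1).$$
The zero-temperature recursion preserves log-concavity of the density. So $|U_i|$ has an increasing hazard rate, and ${\rm Prob}(|U_i|\le x)\ge1-e^{-x/u_i}$. Since $u_i\le2^{\theta i}$ and $p$ is arbitrary, $w_{\kappa+i}\ge c_\epsilon2^{-(\theta+\epsilon)i}$. This completes (1).

## IV. The order parameter

Let $s$ denote the four end spins of a block in the two replicas, and let $\langle\cdot\rangle_s$ be the thermal average with these held fixed. We single out two states:

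- In $\langle\cdot\rangle_+$ all four spins are $+$.
- In $\langle\cdot\rangle_w$ only $S_b^{(2)}$ is $-$.

Every state reduces to one of these by reversing whole replicas and by the gauge transformation that flips $S_b$ together with the bonds at $b$. We also use the reflection $a\leftrightarrow b$ and the exchange of the replicas.

Two independence properties are used repeatedly. Given the bonds and the end spins of all blocks of one level, the interiors of these blocks are thermally independent. Also, the law of those end spins depends on the bonds only through the couplings $K$ of the blocks. Hence, given only these couplings and end spins, the blocks are still independent, with bonds and spins both counted as random.

With fixed ends, $\langle S_v\rangle=a_vS_a+b_vS_b$, because $\langle S_v\rangle$ is odd in $(S_a,S_b)$. Let $B^a$, $B^b$ and $\Gamma$ be the averages of $a_v^2$, $b_v^2$ and $a_vb_v$ over the sites, weighted by coordination number. Then
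$$\langle q\rangle_s=B^a\tau_a+B^b\tau_b+\Gamma\,\big(S_a^{(1)}S_b^{(2)}+S_b^{(1)}S_a^{(2)}\big).\tag{10}$$
Define
$$h_k(x)=[\langle q\rangle_+\,|\,K=x],\qquad m_k=[\langle q\rangle_+],\qquad A_k=N_km_k .$$
The symmetries give $[B^a]=[B^b]=m_k/2$. They also show that a wall block has conditional mean overlap zero given $K$. Any other block has conditional mean overlap $\tau_ah_k(KS_aS_b)$.

### A. Dependence on the level

Write $h_k=h^e+h^o$ for the even and odd parts. Consider a branch with all end spins $+$ and sub-block couplings $x,y$. Its middle spin is $\pm1$ with probability $(1\pm t)/2$, where $t=\tanh(x+y)$. Only agreement of the replicas at this spin contributes to the mean overlap of the branch, which is
$$F(x,y)=\frac{1+t^2}4\,\{h^e(x)+h^e(y)\}+\frac t2\,\{h^o(x)+h^o(y)\}.$$

We show by induction that $h^o\ge0$ on $(0,\infty)$, starting from $h_0=1$. The inductive hypothesis gives $F(x,y)\ge F(x,-y)$ for $x\ge y>0$. Hence $\bar F(z)=[F\,|\,Z=z]$ satisfies $\bar F(z)\ge\bar F(-z)$ for $z>0$. Let $f_W$ be the unimodal density of the sum $W$ of the other $n-1$ branch couplings. For $x>0$, the difference $h_{k+1}(x)-h_{k+1}(-x)$ is a positive multiple of
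$$\big[\{\bar F(Z)-\bar F(-Z)\}\{f_W(x-Z)-f_W(x+Z)\};\ Z>0\big]\ge0 .$$
This closes the induction.

Now average $F$. At fixed $x$, the mean of $t$ has the sign of $x$, and the mean of $t^2$ is at least $\chi_k$ by (A). With (8) we obtain
$$m_{k+1}\ge(1-w_k)\,m_k\ge\frac{n+1}{2n}\,m_k .\tag{11}$$

For the opposite direction, follow the chain of blocks that contain a fixed level-$k$ block $e$ inside a block of level $k+i$. Such chains were used in [7,8] to prove order. Iterating the branch formula shows that $m_{k+i}$ is the mean of $h_k(\pm K_e)$, with the sign set by the end spins of $e$, restricted to the event that the replicas agree at all $i$ middle spins along the chain.

Let $x_l$ be the coupling of the level-$l$ block of the chain, $y_l$ that of its partner in series, and $W_l$ the sum over the other branches. Given agreement higher up, the replicas disagree at this step with probability at least $\frac12{\rm sech}^2(|x_l|+|y_l|)$. For $l>k$,
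$$|x_l|+|y_l|\le z_l:=|y_l|+|y_{l-1}|+|W_{l-1}| .$$
The variables $K_e,z_{k+1},z_{k+3},\dots$ are independent. Also $h_k(\pm K_e)\le2h^e(K_e)$. Using (9) for the second bound, we find
$$m_{k+i}\le2m_k\quad\text{always},\qquad m_{k+i}\le C2^{-\alpha i}m_k\quad(k+i\le\kappa),\tag{12}$$
for some $\alpha>0$.

By (6), $\sum_iw_{\kappa+i}\le C$. So (11) and (12) give $m_k\asymp m_\kappa$ for all $k\ge\kappa$. They also give
$$n^iA_k\le A_{k+i}\le2(2n)^iA_k .\tag{13}$$

### B. Moments

For every $p\ge2$ and every $k$ we claim that
$$\mu_k:=\big[\max_s\langle|Q|^p\rangle_s\big]^{1/p}\le C_pA_k .\tag{14}$$

Split a block of level $k+r$ into its $M=(2n)^r$ blocks of level $k$, and condition on their end spins. The absolute values of their thermal means are bounded by the independent variables $\max_s|\langle Q_e\rangle_s|$. By (10), each of these has mean at most $2A_k$. The thermal fluctuations about those means are conditionally independent and centered. The Marcinkiewicz–Zygmund inequality, applied to both sums, gives
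$$\mu_{k+r}\le C_p\big(MA_k+\sqrt M\,\mu_k\big),$$
with $C_p$ independent of $r$. By (13),
$$\frac{\mu_{k+r}}{A_{k+r}}\le C_p2^r+C_p\Big(\frac2n\Big)^{r/2}\frac{\mu_k}{A_k}.$$
Choose $r$ so that the last coefficient is at most $\frac12$. Since $\mu_k\le2^kA_k$ for the initial levels $k<r$, (14) follows.

In particular $q_L\le Cm_I$. Conversely, with probability at least $\frac14$ both replicas have $S_aS_b={\rm sgn}\,K$. In that case $\tau_aq$ has conditional mean $h_I(|K|)\ge h^e_I(K)$. So $q_L^2\ge m_I^2/4$, and
$$q_L\asymp m_I .\tag{15}$$

## V. The Parisi overlap below the correlation length

In this section $i_0\ge1$ is fixed, and constants may depend on it. We use the inversion formula
$${\rm Prob}(Q=x)=\frac1\pi\int_{-\pi/2}^{\pi/2}[\langle e^{iyQ}\rangle]\,e^{-iyx}\,dy .$$

### A. Upper bound

Put $r_k(y)=[\max_s|\langle e^{iyQ}\rangle_s|]$. We first show that there is a $c_1\in(0,1)$ with
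$$r_k(y)\le1-c\,(yA_k)^2\qquad(1\le k\le\kappa+i_0,\ \ |y|A_k\le c_1).\tag{16}$$

Given $s$, the branches are independent, so it suffices to treat one branch. Put $A=A_{k-1}$. Let $B$ be the coefficient in (10) that the first sub-block assigns to the middle site. It has mean $m_{k-1}/2$, and its second moment is at most $Cm_{k-1}^2$ by (14). So $B\ge m_{k-1}/4$ with probability at least $c$. By (9) and (14), we can choose $R$ so that the following also hold, jointly with this event and with probability at least $c$:

- both sub-block couplings are at most $R$ in size;
- both sub-blocks have $\max_s\langle Q_e^2\rangle_s\le RA^2$.

Take such a sample and any $s$. Each of the four values of the middle spin in the two replicas has probability at least $c$. By (10), the conditional mean of the branch overlap $Q_{\rm br}$ contains the middle $\tau$ with coefficient at least $A/4$. Two of the four conditional means therefore differ by at least $A/2$.

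The second moments are at most $CA^2$. Hence two independent thermal copies satisfy $A/4\le|Q_{\rm br}-Q_{\rm br}'|\le CA$ with probability at least $c$. The identity
$$1-|\langle e^{iyQ_{\rm br}}\rangle_s|^2=\langle1-\cos y(Q_{\rm br}-Q'_{\rm br})\rangle_s$$
now gives (16). For $k=1$, $Q_{\rm br}$ is the middle $\tau$ plus a constant, and the bound holds for all $|y|\le\pi/2$.

Conditioning on the end spins at level $k$ gives $r_I\le r_k^{(2n)^{I-k}}$. Put $k_*=\min(I,\kappa+i_0)$ and suppose that $1/A_{k_*}\le|y|\le\pi/2$. Take the largest $k\in[1,k_*]$ with $|y|A_k\le c_1$, or $k=1$ if there is none. By (13), $|y|A_k\asymp1$ and $(2n)^{I-k}\ge c|y|A_I$. Therefore, for every $I\ge1$,
$$r_I(y)\le e^{-c|y|A_I}\qquad(1/A_{k_*}\le|y|\le\pi/2).\tag{17}$$
Inversion shows that no value of $Q$ has probability above $C/A_{k_*}$, whatever the state of the ends. In particular,
$$\max_qP(q,L)\le C/m_I\qquad(I\le\kappa+i_0).\tag{18}$$

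### B. Lower bound

The contribution of a domain wall to $[\langle e^{iyQ}\rangle]$ is
$$\Phi(y)=\big[\tfrac12{\rm sech}^2K\,\langle e^{iyQ}\rangle_w\big]=\int_{-\infty}^\infty\frac{u\,du}{4\sinh(\pi u/2)}\;\psi(u,y)^n,\qquad\psi(u,y)=\big[e^{iuZ}\langle e^{iyQ_{\rm br}}\rangle_w\big].$$
Here we used the Fourier transform of ${\rm sech}^2$ and the independence of the branches.

In the state $w$, the joint law of $(Z,Q_{\rm br})$ has two symmetries:

- Reflection, followed by reversal of the second replica, changes the sign of $Q_{\rm br}$ alone.
- The gauge transformation at $b$, followed by exchange of the replicas, changes the sign of $Z$ alone.

Thus $\psi$ is real. Since $n$ is even, $\Phi\ge0$. It follows that ${\rm Prob}(\text{wall},\,Q=x)$ is largest at $x=0$.

For $I\le\kappa+i_0$, this distribution has total mass $w_I\ge c$ and second moment at most $CA_I^2$. At least half of its mass therefore lies on $CA_I$ points, and $P(0,L)\ge c/m_I$.

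Together with (9), (15) and (18), this proves (2) for $I\le\kappa+i_0$. Equation (3) then follows from (11) and (12).

## VI. Domain walls

We now take $T<T_c$ and consider levels $k=\kappa+i$ with $i\ge0$.

### A. Blocks without a wall

Let $v_k=[\langle(q-m_k)^2\rangle_+]$. In a block of level $k+1$ in the state $+$, let $q_1$ be the overlap of one sub-block, and put $v_k'=[\langle(q_1-m_k)^2\rangle_+]$. The branches are independent, so convexity gives
$$v_{k+1}\le v_k'/n,\qquad(m_{k+1}-m_k)^2\le v'_k .$$

The two ways in which the replicas can agree at the middle spin contribute at most $2v_k$ to $v'_k$. They disagree with probability $\frac12{\rm sech}^2(x+y)$. By (A), the mean of this over the partner coupling $y$ is at most $w_k$. With (14) we get
$$v_k'\le2v_k+Cw_km_\kappa^2 .$$

Since $n\ge4$, (6) shows that $v_k/m_\kappa^2$ and $v_k'/m_\kappa^2$ decay exponentially in $i$. So $m_k$ converges exponentially to a limit, which we call $q_{EA}$. It satisfies $q_{EA}\asymp m_\kappa$. Equations (11) and (12) then give $c\,\xi^{-\alpha'}\le q_{EA}\le C\xi^{-\alpha}$.

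### B. The position of the wall

We assign to each block a number $X\in[-1,1]$ that approximates $q/q_{EA}$.

- If the block is not a wall block, $X=\tau_a$.
- For a wall bond, $X$ is $\tau_a$ times an auxiliary variable with density $\rho$. These variables are independent of everything else and are included in $\langle\cdot\rangle$.
- For a larger wall block, $X$ is the mean of $X$ over its $2n$ sub-blocks.

In the state $w$, each branch contains exactly one wall sub-block. Let $\varepsilon_r$ be the value of $\tau$ at the middle site of branch $r$, and let $X_r$ belong to the wall sub-block of that branch. Then
$$X=\frac1{2n}\sum_{r=1}^n(\varepsilon_r+X_r).$$
Iterating expresses $X$ through a tree of signs, with $n^j$ signs of weight $(2n)^{-j}$ in generation $j$.

Consider the map that interchanges the two sub-blocks of one branch of a wall block. Each sub-block carries along its bonds, its auxiliary variables, and the bond products $S_iS_j$ of both replicas. This map preserves the energy, the law of the disorder, and the couplings of all enclosing blocks. The wall sub-block still has $\tau=+1$ at the end nearer to $a$, so its interior values of $\tau$ are unchanged. The map therefore reverses exactly one sign of the tree.

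Consequently the signs are independent and unbiased, even when $K$ is given. Comparing with (4), we conclude that *under $[\langle\cdot\rangle_w]$, the variable $X$ has density $\rho$ and is independent of $K$.*

Put $\Delta=q/q_{EA}-X$, and let $V_k=[\langle\Delta^2\rangle_+]$ and $E_k=[\langle\Delta^2\rangle_w]$. In a wall block, $\Delta$ is the mean of $n$ independent branch terms $\Delta_{\rm br}=(\Delta_1+\Delta_2)/2$. These have mean zero by the symmetries above.

Either sub-block may be the wall, and each role allows two end states. Hence $[\langle\Delta_{\rm br}^2\rangle_w]\le2(V_k+E_k)$, and
$$E_{k+1}\le\frac2n\,(V_k+E_k).$$
By Section VI A, $V_k$ decays exponentially in $i$, and $E_\kappa\le C$ by (14). So there is a $\gamma_0\in(0,1]$ with
$$\big[\max_s\langle\Delta^2\rangle_s\big]\le C2^{-2\gamma_0i},\qquad\big[\max_s\langle|\Delta|^p\rangle_s\big]\le C_p .\tag{19}$$

We have $\big||q|/q_{EA}-1\big|\le|\Delta|+\mathbf 1_{\rm wall}$. So (1) and (19) prove the last statement of Theorem 2. They also show that $q_L\to q_{EA}$.

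### C. Decay of the Fourier transform

Let $\varphi_k(y|K)=[\langle e^{iyQ}\rangle_w\,|\,K]$ and $\bar\varphi_k(y)=[\,|\varphi_k(y|K)|\,]$. We claim that
$$\bar\varphi_k(y)\le C\exp\{-c\,(|y|A_k)^{1/2}\}\qquad(k\ge\max(\kappa,1),\ \ |y|\le\pi/2).\tag{20}$$

Condition on the sub-block couplings and the middle spins. Each branch contains a wall sub-block, so it contributes a factor of modulus at most $|\varphi_k(y|K^{(r,1)})|+|\varphi_k(y|K^{(r,2)})|$. Therefore
$$\bar\varphi_{k+1}\le(2\bar\varphi_k)^n,\qquad\text{and so}\qquad4\bar\varphi_{k+1}\le(4\bar\varphi_k)^n .$$

Put $u=yN_kq_{EA}$. Since $X$ is independent of $K$, (19) gives
$$\bar\varphi_k(y)\le|\hat\rho(u)|+C|u|2^{-\gamma_0i}.$$
Choose $Y\ge2$, and then $i_0\ge1$, so that the right side is at most $\frac18$ whenever $Y\le|u|\le2nY$ and $i\ge i_0$. For such $k$ and $y$, and any $k'\ge k$,
$$\bar\varphi_{k'}(y)\le2^{-n^{k'-k}},\qquad n^{k'-k}\ge(2n)^{(k'-k)/2}\ge c\,(|y|A_{k'})^{1/2}.$$

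This proves (20) at a level $k'>\kappa+i_0$, except in two ranges of $y$. If $|y|N_{k'}q_{EA}<Y$, the bound is trivial. If $|y|N_{\kappa+i_0}q_{EA}\ge Y$, then $|y|A_{\kappa+i_0}\ge1$ by (12), and (17) applies. Equation (17) also covers the levels up to $\kappa+i_0$.

## VII. The Parisi overlap beyond the correlation length

Put $\ell=L/\xi$. For bounded $\ell$, (5) follows from (9) and (18), so we take $\ell$ large. We call a quantity *negligible* if it is at most $C_p\ell^{-p}$ for every $p$. By (1), $w_I$ is bounded below by a power of $1/\ell$. We treat separately the configurations with and without a wall across the system.

### A. The domain-wall contribution

Put $u=yN_Iq_{EA}$. The independence of $X$ and $K$ gives
$$|\Phi(y)-w_I\hat\rho(u)|\le|u|\,\big[\tfrac12{\rm sech}^2K\,\langle|\Delta_{\rm br}|\rangle_w\big].$$
The factor $\langle|\Delta_{\rm br}|\rangle_w$ depends on the bonds of one branch only. Averaging $\frac12{\rm sech}^2K$ over a different branch gives at most $2w_{I-1}$, by (A) and (7). Thus (19) and (1) yield
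$$|\Phi(y)-w_I\hat\rho(u)|\le C|u|\,w_{I-1}\ell^{-\gamma_0}\le C|u|\,w_I\,\ell^{-\gamma_0/2}.$$

We use this bound for $|u|\le\ell^{\gamma_0/8}$. This range lies within $|y|\le\pi/2$, by (13). For larger $|u|$ we have $|\Phi|\le\bar\varphi_I$. By (20) and the decay of $\hat\rho$, both $\Phi$ and $\hat\rho$ have negligible integrals with respect to $u$ there. Fourier inversion gives, for all $q$,
$$\frac{N_I}2\,{\rm Prob}(\text{wall},\ Q=N_Iq)=\frac{w_I}{q_{EA}}\Big\{\rho\Big(\frac q{q_{EA}}\Big)+O(\ell^{-\gamma_0/4})\Big\}.\tag{21}$$

### B. The droplet contribution

Write ${\rm Prob}_+$ for the probability defined by $[\langle\cdot\rangle_+]$. By symmetry,
$${\rm Prob}(\text{no wall},\ Q=x)\le{\rm Prob}_+(Q=x)+{\rm Prob}_+(Q=-x).$$
Under ${\rm Prob}_+$ the $n$ branches are independent and identically distributed.

Fix a small $\delta\in(0,\frac12)$, and put $D=\lfloor\delta\log_2\ell\rfloor$ and $k=I-D$. A branch contains $M=2(2n)^{D-1}$ blocks of level $k$. Call the branch *excited* if one of these is a wall block. Call it *irregular* if the mean of $|\Delta_e|$ over these blocks exceeds $\eta$.

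A branch that is not irregular has overlap at least $(-1-\eta)q_{EA}$. If it is not excited either, then all its $X_e$ equal 1, and its overlap is at least $(1-\eta)q_{EA}$. So $q<(1-2/n-\eta)q_{EA}$ requires either an irregular branch or two excited branches.

*Irregular branches.* Expand the $p$-th moment of $M^{-1}\sum_e|\Delta_e|$. Condition on the end spins at level $k$, and bound each factor by its maximum over $s$. These maxima are independent for different blocks.

By (19), a block that occurs once in a term contributes at most $C\ell^{-\gamma_0/2}$. A block that occurs more often contributes at most $C_p$. The fraction of terms in which exactly $j$ blocks occur once is at most $C_pM^{-(p-j)/2}$. The moment is therefore at most
$$C_p\big(\ell^{-\gamma_0/2}+M^{-1/2}\big)^p .$$
Since $M\ge c\,\ell^{d\delta}$, the probability that a branch is irregular is negligible.

Apply (17) with $i_0=1$ to a sub-block of another branch. It shows that this other branch takes any given value of $Q_{\rm br}$ with probability at most $C/A_{\kappa+1}\le C\ell^d/A_I$. So irregular branches contribute a negligible multiple of $1/A_I$ to ${\rm Prob}_+(Q=x)$.

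*Excited branches.* If a branch is excited, then for some $k'$ with $k\le k'<I$ a block of level $k'+1$ without a wall has a middle site at which $\tau$ is opposite to its end values. For a given middle site this has probability at most
$$\sum_\pm\big[\tfrac12{\rm sech}^2(K^{(1)}\pm K^{(2)})\big]\le2w_{k'} .$$
There are at most $C(2n)^D$ such sites. By (1),
$${\rm Prob}_+(\text{excited})\le C_\delta\,\ell^{-\theta+C\delta}.$$
Here and below, the constant in the exponent depends only on $d$.

Now condition on the couplings and end spins at level $k$. On the excited event, let $e$ be the first wall block in some fixed order. The conditional probability of any value of $Q_{\rm br}$ is at most
$$\frac1\pi\int_{-\pi/2}^{\pi/2}|\varphi_k(y|K_e)|\,dy\le\frac{\ell^\delta}{A_k}+\sum_{e'}\int_{\ell^\delta/A_k<|y|\le\pi/2}|\varphi_k(y|K_{e'})|\,dy,$$
where the sum runs over all $M$ blocks. By (20), the mean of the sum is a negligible multiple of $1/A_k$. Using (13), we get
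$$\max_x{\rm Prob}_+(\text{excited},\ Q_{\rm br}=x)\le C_\delta\,\ell^{-\theta+C\delta}/A_I .$$

By independence of the branches, two excited branches contribute at most $C_\delta\ell^{-2\theta+C\delta}/A_I$. Choose $\delta$ small and use (1). For $|q|<(1-2/n-\eta)q_{EA}$ we obtain
$$\frac{N_I}2\,{\rm Prob}(\text{no wall},\ Q=N_Iq)\le C_\eta\,\frac{w_I}{q_{EA}}\,\ell^{-\theta/2}.\tag{22}$$

Adding (21) and (22) proves (5), and completes the proof of Theorem 2.

Finally, take $q=0$ and $\eta=\frac14$. Since $\rho(0)>0$, (5) gives $P(0,L)\asymp w_I/q_{EA}$ for $I>\kappa+i_0$, once $i_0$ is large enough. By (15), $q_L\asymp q_{EA}$ for $L\ge\xi$. Section V covers the remaining sizes, so Theorem 1 is proved.

## VIII. Conclusions

Within the MKA, the crossover proposed in [3,4] holds in every dimension $d\ge3$. The density $P(0,L)$ is of order $1/q_L$ below the correlation length, and of order $w(L)/q_{EA}$ above it. On any fixed range of $L/\xi$ it stays within constant factors of its maximum. This happens although the limiting overlap distribution consists of two delta functions at every $T<T_c$. The upper bound in (3) has $\alpha'=0.83$ in four dimensions and $0.68$ in three. These values are compatible with the numerical estimates $\beta/\nu\simeq0.64$ [4] and $0.24$–$0.26$ [3].

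The maximum is of order $1/q_{EA}$. It diverges at $T_c$, since Theorem 1 gives $q_{EA}\le C(T_c-T)^{\alpha/d}$. Exceeding the correlation length is therefore not enough to make $P(0,L)$ small. As $T\to T_c$, the density returns to order one only at the size
$$L_*=\xi\,q_{EA}^{-1/\theta+o(1)}\ge\xi^{\,1+\alpha/\theta-o(1)},$$
which is larger than $\xi$ by a power.

Equation (5) contains no adjustable parameter. It states that $q_{EA}P(0,L)/w(L)$ tends to the same number $\rho(0)$ at every temperature below $T_c$. It also gives the asymptotic form of the central bumps among the equidistant ones observed in [3]. The function $\rho$ is a mixture of $n+1$ translates of one profile, with binomial weights and spacing $1/n$. That profile has standard deviation $\{4n(4n-1)\}^{-1/2}$. The multiple droplet excitations discussed in [4] contribute at most $(\xi/L)^{2\theta-\epsilon}/q_{EA}$ to $P(0,L)$, up to a constant.

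Several questions remain open here. We have bounded the critical growth between two powers, but we have not proved that $\beta/\nu$ or $\nu$ exists. We have not removed the $\epsilon$ from the decay (1) of the wall probability. Equation (5) does not cover overlaps close to $\pm q_{EA}$, where single droplets contribute at the same order as domain walls. Finally, the proofs use the hierarchical structure throughout, and they do not decide between the droplet picture and RSB on hypercubic lattices.
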